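# The Semiclassical Limit of the n-Disk Scattering Determinant without Truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coherent part of the scattering from $n$ hard disks is described by the determinant of a multiscattering matrix $\mathbf M(k)$. Wirzba showed that each fixed cumulant of this determinant reduces semiclassically to a curvature term of the Gutzwiller–Voros zeta function $Z_{\rm GV}$. We prove that the whole determinant has this limit whenever no straight line meets three disks. On and near the real axis, the untruncated curvature expansion converges for large ${\rm Re}\,k$, and
$${\rm Det}\,\mathbf M(k)=Z_{\rm GV}(k)\,\big(1+O(|k|^{\nu-1+\varepsilon})\big),\qquad \nu=\max(0,\,2-1/\delta)<1,$$
where $2\delta+1$ is the dimension of the repeller. No pressure condition is imposed, so the periodic orbit sum need not converge absolutely. Each further $\hbar$-correction gains a full power of $k$, uniformly in the topological length. Unsmoothed periodic orbit formulas for the cluster phase shift and the time delay follow.

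## 1 Introduction

### 1.1 Background and earlier work

Scattering from hard disks has been a test case for periodic orbit theory since the work of Gaspard and Rice [2] and of Cvitanović and Eckhardt [3]. Wirzba [1] factorized the determinant of the $n$-disk $\mathbf S$-matrix and identified the semiclassical limit of the $m$th quantum cumulant with the $m$th curvature term. His derivation holds at fixed $m$. He argued that the limits $m\to\infty$ and $k\to\infty$ do not commute in general, and proposed on numerical grounds to truncate at an order of about $\log_2k$.

The factorization has since been proved for general obstacles [4]. The contribution of a fixed orbit is rigorously understood [5,6], and its $\hbar$-corrections have been computed [7]. Less is known about long orbits. For Anosov flows, Moy [8] proves the leading-order trace formula up to a small multiple of $|\log\hbar|$. For Anosov maps, Faure [9] reaches any multiple by keeping $\hbar$-corrections. Faure and Tsujii [10] obtain the uncorrected weights at all long times, for a quantization constructed for this purpose.

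For open systems, estimates on the real axis were first obtained under a pressure condition [11,12]. Petkov and Stoyanov [13] continued the resolvent somewhat beyond the abscissa of absolute convergence. Vacossin [14] proved a resonance-free strip for planar convex obstacles without the pressure condition. These results do not give the value of the determinant. For the scattering phase of surfaces that are Euclidean near infinity, Dyatlov and Guillarmou [15] bounded the contribution of the trapped set by $O(k^{\delta+\varepsilon})$ when the curvature there is $-1$. They identify this contribution with a zeta function only for hyperbolic quotients, where Selberg's formula is exact.

### 1.2 The repeller and its dimension

We consider $n\ge3$ disjoint closed disks with Dirichlet boundary conditions. We assume the *no-eclipse condition*: no straight line meets three of the disks.

Let $\Lambda_p$ be the expanding stability eigenvalue of a primitive periodic orbit $p$, and let $\delta$ be the exponent of convergence of $\sum_p|\Lambda_p|^{-s}$. The repeller has dimension $2\delta+1$, and $\delta<1$ because it is not an attractor [16,14].

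The pressure condition is $\delta<1/2$. For $\delta>1/2$ the orbit sum is not absolutely convergent at any real $k$. For three equal disks of radius $a$ at distance $R$, the no-eclipse condition means $R>4a/\sqrt3\approx2.31a$, while the numerical value of $R$ at which $\delta=1/2$ is about $2.8a$ [2]. Thus the difficult case occurs in the standard example.

### 1.3 Aim

We want a link between the exact determinant and the zeta function which

1. uses the uncorrected Gutzwiller weights,
2. needs no truncation in the topological length,
3. holds for every $\delta<1$, and
4. is pointwise in $k$, with a proven error term.

Estimates for single orbits cannot give this. Each weight is correct up to a relative error of order $1/k$, but for $\delta>1/2$ the sum of the moduli of the weights grows exponentially with the length. We must show that the errors cancel.

To do so we expand each $\hbar$-correction in indicator functions that prescribe a few letters of the itinerary. In the quantum trace, prescribing a letter inserts an orthogonal projection, which cannot increase any norm. The cancellations enforced by probability conservation are therefore inherited by all corrections.

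### 1.4 Plan

Section 2 fixes the notation, and Section 3 states the result. Section 4 treats single long itineraries, and Section 5 sums them. The analysis of the Bessel functions is in Appendix A. A decay estimate is proved in Appendix B.

## 2 The multiscattering matrix and the zeta function

Let $a_j$ be the radii. For an ordered pair $e=(j,j')$ of different disks, let $R_e$ and $\varphi_e$ be the length and direction of the vector from center $j$ to center $j'$. Write $H_l=H_l^{(1)}$. In parallel local frames, the matrix $\mathbf M=\mathbf 1+\mathbf A$ of [1] has $\mathbf A^{jj}=0$ and
$$\mathbf A^{jj'}_{ll'}=\frac{a_jJ_l(ka_j)}{a_{j'}H_{l'}(ka_{j'})}\,U_e(l-l'),\qquad U_e(q)=H_q(kR_e)\,e^{iq\varphi_e}.\tag{2.1}$$
It is shown in [1] that $\mathbf A$ is trace-class and that, for $k>0$,
$$\det\mathbf S^{(n)}(k)=\prod_j\det\mathbf S^{(1)}(ka_j)\ \frac{\overline{{\rm Det}\,\mathbf M(k)}}{{\rm Det}\,\mathbf M(k)}.\tag{2.2}$$

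Let $\Omega_m$ be the set of periodic itineraries of length $m$, with distinct cyclic shifts counted separately. Each $w\in\Omega_m$ labels a periodic ray of length $L_w$ and signed stability $\Lambda_w$. Its weight is
$$t_w=\frac{(-1)^me^{ikL_w}}{|\Lambda_w|^{1/2}(1-1/\Lambda_w)}.$$
The contribution of $w$ to ${\rm Tr}(-\mathbf A)^m$ has an expansion $t_w\sum_jc_j(w)k^{-j}$ with $c_0=1$ (see Section 4.3). Put
$$Z_{m,j}(k)=\sum_{w\in\Omega_m}t_w\,c_j(w).$$
For small $z$,
$${\rm Det}(\mathbf 1+z\mathbf A)=\exp\Big(-\sum_m\frac{z^m}m{\rm Tr}(-\mathbf A)^m\Big),\qquad Z_{\rm GV}(z;k)=\exp\Big(-\sum_m\frac{z^m}mZ_{m,0}\Big).\tag{2.3}$$
The Taylor coefficients of these two functions are the cumulants $Q_m$ and the curvatures $C_m$.

## 3 The link between the determinant and the untruncated zeta function

**Theorem.** *Assume the no-eclipse condition and put $\nu=\max(0,2-1/\delta)$. For every $\varepsilon>0$ and every integer $N\ge0$ there are $\gamma,k_0,C>0$ such that*
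$$\sum_{m=1}^\infty e^{\gamma m}\,\Big|{\rm Tr}\big(-\mathbf A(k)\big)^m-\sum_{j<N}k^{-j}Z_{m,j}(k)\Big|\le C|k|^{\nu-N+\varepsilon}\tag{3.1}$$
*for ${\rm Re}\,k\ge k_0$ and $|{\rm Im}\,k|\le\gamma$.*

The cases $N=0$ and $N=1$ have the following consequences.

**(i) The determinant.** Both series in (2.3) converge for $|z|\le e^\gamma$, and there
$${\rm Det}(\mathbf 1+z\mathbf A(k))=Z_{\rm GV}(z;k)\,\big(1+O(|k|^{\nu-1+\varepsilon})\big).\tag{3.2}$$
In particular, $Z_{\rm GV}(k)=\sum_mC_m(k)$ converges absolutely and does not vanish. The relative error is $O(|k|^{-1+\varepsilon})$ for $\delta\le1/2$, and $O(|k|^{-(1-\delta)/\delta+\varepsilon})$ for $\delta>1/2$.

**(ii) The cumulants.** Parseval's identity on $|z|=1$ compares all orders at once:
$$\sum_m|Q_m-C_m|^2\le C|k|^{2(\nu-1+\varepsilon)}\sum_m|Q_m|^2.$$

**(iii) The phase shift.** For real $k\to\infty$, Eq. (2.2) gives
$$\det\mathbf S^{(n)}(k)=\prod_j\det\mathbf S^{(1)}(ka_j)\ \frac{\overline{Z_{\rm GV}(k)}}{Z_{\rm GV}(k)}\,\big(1+O(k^{\nu-1+\varepsilon})\big).\tag{3.3}$$
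The continuous cluster phase $-\arg{\rm Det}\,\mathbf M(k)$ is $O(k^{\nu+\varepsilon})$. Note that $\nu<\delta$, so this exponent is smaller than the one found for surfaces in [15].

**(iv) The time delay.** Let $d=(2\pi i)^{-1}\partial_k\log\det\mathbf S$. Since (3.1) holds in a strip, Cauchy's estimate allows us to differentiate:
$$d^{(n)}(k)=\sum_jd^{(1)}_j(k)+\frac1\pi{\rm Re}\sum_m\frac1m\sum_{w\in\Omega_m}L_wt_w+O(k^{\nu-1+\varepsilon}).$$

## 4 Semiclassical reduction of long itineraries

Until Section 5.5, $k$ is real and $h=1/k$. We call $m$ *logarithmic* if $m\le K\log k$, where $K$ is fixed but arbitrary. There are then at most $h^{-C}$ itineraries, so uniform $O(h^\infty)$ errors may be summed over them. Constants $c,C$ do not depend on $h$ or on the itinerary, and $\asymp$ means comparable up to such constants.

### 4.1 The reflection kernel

We use the pairs $e=(j,j')$ as letters. The letter $e$ may be followed by any $f=(j',j'')$.

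Enlarge the radii to $b_j=a_j+\kappa$, with $\kappa$ small. The oriented line from disk $j$ to disk $j'$ with impact parameters $|x|\le b_j$ and $|y|\le b_{j'}$ has direction
$$\vartheta_e(x,y)=\varphi_e+\arcsin\frac{x-y}{R_e}.$$
No such line continues to another enlarged disk. Hence there are integers $n_{ef}$ and a constant $\theta_0>0$, independent of small $\kappa$, with
$$\theta_0\le\vartheta_e(x,y)-\vartheta_f(y,z)-2\pi n_{ef}\le2\pi-\theta_0.\tag{4.1}$$

Let $S_r(x)=\sqrt{r^2-x^2}-x\arccos(x/r)$ and $I_e=[-a_j+\kappa,\,a_j-\kappa]$. On $I_e\times I_f$ define
$$W_{ef}(x,y)=S_{a_j}(x)+S_{a_{j'}}(y)-S_{R_e}(x-y)-(x-y)\varphi_e-2\pi n_{ef}\,y .$$
Then
$$\partial_2W_{ef}(x,y)+\partial_1W_{fg}(y,z)=\vartheta_e-\vartheta_f-2\pi n_{ef}-2\arccos(y/a_{j'}).\tag{4.2}$$
The vanishing of (4.2) is the law of reflection.

Let $\Gamma_{ef}$ be the set of $(x,y)$, $|x|\le b_j$, for which the right side of (4.2) vanishes for some $|z|\le b_{j''}$. By (4.1), this is a compact set on which $|y|\le a_{j'}\cos(\theta_0/2)$. For fixed $e$ these sets are disjoint, since a reflected ray cannot meet two further disks.

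Choose smooth cutoffs $0\le\tilde\chi_{ef}\le1$, equal to 1 near $\Gamma_{ef}$ and supported in $|y|<a_{j'}-2\kappa$, with disjoint supports for fixed $e$. Put $\chi_{ef}=\chi_j(x)\tilde\chi_{ef}$. Here $0\le\chi_j\le1$ is smooth, is supported inside $I_e$, and equals 1 for $|x|\le a_j-2\kappa$.

We have three properties.

- **(W1)** ${\rm Hess}\,W_{ef}\ge c$ and $\partial_1\partial_2W_{ef}\ge c$.
- **(W2)** The expression (4.2) is negative at the left end of $I_f$ and positive at the right end.
- **(W3)** Let $(x,y)$ range over ${\rm supp}\,\chi_{ef}$. The sets $\{(x,\partial_1W_{ef})\}$ are disjoint for fixed $e$ and different $f$. The sets $\{(y,\partial_2W_{ef})\}$ are disjoint for fixed $f$ and different $e$.

For (W1), put $\rho=\sqrt{a_j^2-x^2}$, $\rho'=\sqrt{a_{j'}^2-y^2}$ and $d=\sqrt{R_e^2-(x-y)^2}$. The Hessian form is $u^2/\rho+v^2/\rho'-(u-v)^2/d$. It is positive by the Cauchy–Schwarz inequality, because the flight length $d-\rho-\rho'$ is positive.

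Property (W2) follows from (4.1). The first half of (W3) holds because $\partial_1W_{ef}$ is independent of $f$ and injective in $y$. The second holds because $(y,\partial_2W_{ef})$ determines the incoming line.

Appendix A replaces $-\mathbf A$ by an operator $\mathbf B$ on $\bigoplus_eL^2(I_e)$ with smooth kernels
$$B_{ef}(x,y)\sim-\frac{e^{i\pi/4}}{\sqrt{2\pi h}}\,(\partial_1\partial_2W_{ef})^{1/2}\,e^{-iW_{ef}/h}\,\chi_{ef}\,\Big(1+\sum_{j\ge1}h^j\beta_{e,j}(x,y)\Big).\tag{4.3}$$
More precisely, for logarithmic $m$,
$${\rm Tr}(-\mathbf A)^m={\rm Tr}\,\mathbf B^m+O(h^\infty),\qquad\|\mathbf A^m\|\le h^{-C}\|\mathbf B^{m-2}\|+O(h^\infty)\quad(m\ge3),\tag{4.4}$$
with $C$ independent of $K$. The first relation also holds for each itinerary separately.

By (W3) and non-stationary phase, the off-diagonal blocks of $\mathbf B^*\mathbf B$ are $O(h^\infty)$. The diagonal blocks are pseudodifferential operators. Their principal symbols are sums of the transported functions $\chi_{ef}^2$, which have disjoint supports by (W3). The sharp Gårding inequality and (4.3) give
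$$\|\mathbf B\|\le1+Ch,\qquad\|\mathbf B\|_{\rm HS}\le Ch^{-1/2}.\tag{4.5}$$
Appendix B proves in addition that
$$\|\mathbf B^m\|\le Ch^{-1}e^{-cm}\qquad\text{for all }m.\tag{4.6}$$

### 4.2 Rays and their stabilities

For a word $w=w_0\dots w_m$, let $W_w(x,y)$ be the minimum of $\sum_iW_{w_iw_{i+1}}(x_i,x_{i+1})$ over $x_i\in I_{w_i}$ with $x_0=x$ and $x_m=y$. By (W1) and (W2), the minimizer is unique and its inner points are interior.

The Hessian $\mathsf H$ in the inner variables is tridiagonal, with spectrum in a fixed interval $[c,C]$. The Neumann series in $1-\mathsf H/C$ shows that $\mathsf H^{-1}$ decays exponentially away from the diagonal, uniformly in $w$. Differentiating the stationarity equations, we find by induction that every derivative of positive order of $x_i(x,y)$ is
$$O\big(e^{-c\min(i,\,m-i)}\big).\tag{4.7}$$
Thus the derivatives of $W_w$ are bounded uniformly in $w$. Partial minimization preserves convexity, so ${\rm Hess}\,W_w\ge c$.

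By Cramer's rule,
$$D_w:=|\partial_1\partial_2W_w|=\frac{\prod_i\partial_1\partial_2W_{w_iw_{i+1}}}{\det\mathsf H}.$$
This is comparable to the corner entry of $\mathsf H^{-1}$. By (4.7), the derivatives of $\mathsf H$ have bounded trace norm. Since $\partial\log\det\mathsf H={\rm tr}(\mathsf H^{-1}\partial\mathsf H)$, all derivatives of $\log D_w$ are uniformly bounded.

Set $r_w=D_w(0,0)$, and $r_w=1$ for a single letter. If $v$ and $w$ are joined at a common letter, then
$$D_{vw}=\frac{D_vD_w}{\partial_2^2W_v+\partial_1^2W_w}.$$
Consequently,
$$D_w\asymp r_w\le Ce^{-cm},\qquad r_{vw}\asymp r_vr_w.\tag{4.8}$$

For a closed word, the critical point of $W_w(x,x)$ is the periodic ray. The identity $x\partial_1W_{ef}+y\partial_2W_{ef}-W_{ef}=d-\rho-\rho'$ shows that the critical value is $-L_w$. Since $W_w$ generates the return map, the monodromy matrix has trace $-(\partial_1^2W_w+\partial_2^2W_w)/\partial_1\partial_2W_w$. At the critical point this gives
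$$\frac1{D_w}\frac{d^2}{dx^2}W_w(x,x)=|\Lambda_w|(1-1/\Lambda_w)^2,\tag{4.9}$$
which is the stability relation of [1]. In particular $|\Lambda_w|\asymp1/r_w$.

Since $n\ge3$, every word can be closed by adding a fixed number of letters. Therefore, for every $s>\delta$,
$$\sum_{\text{all words}}r_w^s<\infty,\qquad\#\{w:r_w\ge r\}\le Cr^{-s}.\tag{4.10}$$

We also need the separation of different rays. Call a minimizer *supported* if all its pairs $(x_i,x_{i+1})$ lie in small fixed neighborhoods of the supports of the cutoffs. Let $w,w'$ have the same length and first letter, and let $p$ be their longest common prefix. Put $\Delta=\partial_1W_w(x,y)-\partial_1W_{w'}(x,y')$. Then
$$|\Delta|+|\partial_x\Delta|\le Cr_p,\qquad|\Delta|\ge cr_p\ \text{ if $w\ne w'$ and both minimizers are supported.}\tag{4.11}$$

To see this, let $p$ end at site $i$, and put $\xi_i=\partial_1W_{w_iw_{i+1}}(x_i,x_{i+1})$. Under the hypothesis of the lower bound, (W3) separates $(x_i,\xi_i)$ from $(x_i',\xi_i')$ by a fixed distance. This settles $i=0$. For $i\ge1$, both points lie on the Lipschitz graph of $-\partial_2W_p(x,\cdot)$, so $|x_i-x_i'|\ge c$. Both bounds now follow from $\Delta=\partial_1W_p(x,x_i)-\partial_1W_p(x,x_i')$. The same argument applies to suffixes and $\partial_2$.

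### 4.3 Saddle points along an itinerary

Let $B_w=B_{w_0w_1}\cdots B_{w_{m-1}w_m}$. We iterate the stationary phase method as in [12]. For logarithmic $m$ we claim that
$$B_w(x,y)=\frac{e^{i\pi/4}}{\sqrt{2\pi h}}\,D_w^{1/2}\,e^{-iW_w/h}\sum_{j<N}h^jb_{w,j}(x,y)+O(h^{N-2}).\tag{4.12}$$
Every $C^s$ norm of $b_{w,j}$ is $O(m^j)$, and $b_{w,j}$ vanishes unless each pair of the minimizer lies in the support of its cutoff.

Indeed, appending a letter gives a one-dimensional integral with a uniformly convex phase. Its term of order $h^i$ acts on the previous amplitude by a differential operator of order at most $2i$. The coefficients are uniformly smooth by Section 4.2. The term of order zero multiplies by $-\chi_{ef}$ and evaluates at the saddle.

Any run of consecutive steps of order zero is bounded on $C^s$, uniformly in its length, by (4.7) and $|\chi_{ef}|\le1$. The coefficient $b_{w,j}$ is a sum of $O(m^j)$ terms, each with at most $j$ other steps. This proves the amplitude bound.

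Each step leaves a remainder $O(h^{N-1/2}m^N)$. By (4.5), the subsequent steps preserve this bound in $L^2$. Using the Cauchy–Schwarz inequality in the last integration converts it to a pointwise bound at the cost of $h^{-1/2}$. This proves (4.12).

One more integration, over $x=y$, gives with (4.9)
$${\rm Tr}\,B_w=t_w\sum_{j<N}h^jc_j(w)+O(h^{N-2}).\tag{4.13}$$
Asymptotic expansions at fixed $w$ are unique. Hence the $c_j(w)$ are also the coefficients of the $m$-dimensional stationary phase expansion at the periodic ray, where all cutoffs are locally equal to 1.

## 5 Summation over the itineraries

### 5.1 Expansion of the corrections in patterns

For a bi-infinite word $\omega$, let $(x_i)$ be the trapped ray. Let $G$ be the inverse of its Hessian on $\ell^2(\mathbb Z)$, and let $\lambda$ be the one-step expansion factor defined below. Let $f$ be one of the functions
$$\psi_{\omega_0\omega_1}(x_0,x_1)\ \ (\psi\text{ smooth}),\qquad\log\lambda,\qquad G_{0j}.$$
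We show that, for a fixed $\eta>0$,
$$f(\omega)=\sum_{I\ni0}f_I(\omega|_I),\qquad\sum_Ie^{2\eta|I|}\sum_v|f_I(v)|<\infty.\tag{5.1}$$
Here $I$ runs over finite intervals and $v$ over words on $I$. For $f=G_{0j}$, the last sum is also summable over $j\in\mathbb Z$.

Take $v=\omega[0,j]$ with $j\ge1$. For $s,t\ge1$, minimize along $\omega[-s,j+t]$ with both end points zero. Define
$$g_s^-(x)=\partial_2W_{\omega[-s,0]}(0,x),\qquad g_t^+(y)=\partial_1W_{\omega[j,j+t]}(y,0).$$
Then $(x_0,x_j)$ solves $g_s^-+\partial_1W_v=0=\partial_2W_v+g_t^+$. By the Schur complement formula, the inverse Hessian restricted to the sites $0,j$ is
$$\Big({\rm Hess}\,W_v+{\rm diag}\big((g_s^-)',(g_t^+)'\big)\Big)^{-1}.$$
Its off-diagonal entry contains the factor $\partial_1\partial_2W_v$, which is $O(r_v)$ together with all its derivatives.

For $\psi$, $G_{00}$ and $\lambda$ we take $j=1$, and we set
$$\lambda=\frac{(g^-_s)'+\partial_1^2W_v}{\partial_1\partial_2W_v}=\frac{D_{\omega[-s,0]}}{D_{\omega[-s,1]}}.$$
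This defines approximations $f_{s,t}$ whose limit as $s,t\to\infty$ is $f$. The product of the limiting $\lambda$ around a periodic orbit is $|\Lambda_w|$.

We have $g_{s+1}^-(x)=\partial_2W_{\omega[-s,0]}(X(x),x)$ with a uniformly smooth function $X$. Hence $g_{s+1}^--g_s^-=O(r_{\omega[-s,0]})$ with all derivatives. The same holds on the right.

Now interpolate linearly between $g_s^-$ and $g_{s+1}^-$, and independently between $g_t^+$ and $g_{t+1}^+$. Uniform convexity and the sign conditions (W2) survive the interpolation. The implicit function theorem bounds the mixed derivative of $f$ in the two interpolation parameters. Thus
$$|f_{s+1,t+1}-f_{s+1,t}-f_{s,t+1}+f_{s,t}|\le C\,r_{\omega[-s,0]}\,r_v\,r_{\omega[j,j+t]}\le C\,r_{\omega[-s,j+t]}.$$
The single differences at $s=1$ or $t=1$, and $f_{1,1}$ itself, obey the corresponding bounds.

Telescoping gives the expansion in (5.1). A word $u$ with $i$ letters occurs $O(i^2)$ times, with coefficient $O(r_u)$. Since $\delta<1$, Eqs. (4.8) and (4.10) show that $\sum_ui^2e^{2\eta i}r_u<\infty$ for small $\eta$. Negative $j$ are covered by the symmetry of $G$. This proves (5.1).

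A *pattern* $P$ on $\Omega_m$ is the indicator function of prescribed letters on a set of sites in $\mathbb Z/m$. We call this set its support and denote its size by $|P|$. A family of functions $F$ on $\Omega_m$ is *tame* if there are $J$ and $C$, independent of $m$, such that
$$F=\sum_P\alpha_PP,\qquad\sum_P|\alpha_P|\,e^{\eta|P|}\le Cm^C,$$
and each support is a union of at most $J$ arcs. A product of patterns is a pattern or zero. Products of boundedly many tame functions are therefore tame.

The inverse Hessian of a periodic ray has entries $\sum_{a\in\mathbb Z}G_{i,i'+am}$. These are tame by (5.1), uniformly in $i,i'$.

By the stationary phase formula [20, Theorem 7.7.5], $c_j(w)$ is a sum of $O(m^C)$ monomials of bounded degree, with bounds depending on $j$. Since the phase is a sum and the amplitude a product of nearest-neighbor terms, the factors in these monomials are entries of the inverse Hessian and finitely many smooth functions of the pairs $(x_i,x_{i+1})$.

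It follows that **every $c_j$ is tame**. So are the coefficients $d_j$ of the reciprocal series $\sum h^jd_j=(\sum h^jc_j)^{-1}$.

### 5.2 Quantum traces with prescribed letters

Write
$$T[F]=\sum_{w\in\Omega_m}F(w)\,{\rm Tr}\,B_w,\qquad Z[F]=\sum_{w\in\Omega_m}F(w)\,t_w .$$
For a pattern,
$$T[P]={\rm Tr}(\Pi_0\mathbf B\,\Pi_1\mathbf B\cdots\Pi_{m-1}\mathbf B),$$
where each $\Pi_i$ is the identity or the projection onto one letter.

Let $m\ge2$ be logarithmic, and let $P$ have at most $J$ arcs. Either $|P|\ge m/2$, or there is a run of at least $m/(2J)$ free sites. Estimating two factors in the Hilbert–Schmidt norm, we obtain from (4.5) and (4.6)
$$|T[P]|\le Ch^{-1},\qquad|T[P]|\le Ch^{-2}e^{-cm/J}e^{\eta|P|}.\tag{5.2}$$

We next prove, for arbitrary patterns, that
$$|T[P]|\le Ch^{-\nu-\varepsilon}.\tag{5.3}$$
The argument is a second-moment estimate of the kind used for resonance counting in [19].

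Fix $s$ with $\max(\delta,1/2)<s<1$, and put $r_*=h^{1/s}$. Let $m_1$ be the first index with $r_{w[0,m_1]}\le r_*$. Let $m_2$ be the first later index with $r_{w[m_1,m_2]}\le r_*$.

If there is no such $m_2\le m$, then $r_w\ge cr_*^2$. By (4.13) and (4.10), these words contribute at most
$$C\sum r_w^{1/2}+O(h^\infty)\le Cr_*^{1-2s}=Ch^{1/s-2}.$$

For fixed $m_1,m_2$, the remaining words contribute ${\rm Tr}(X_1X_2Y)$. Here $Y$ is a product of factors $\mathbf B$ and projections, so $\|Y\|\le C$. Each $X_i$ is a sum of operators $B_v$ over a set of words of one length with $r_v\asymp r_*$. There are at most $Cr_*^{-s}=C/h$ such words, and $\|B_v\|^2_{\rm HS}\le Cr_*/h$.

Two different words $v,v'$ are orthogonal in the Hilbert–Schmidt product unless they have the same first and last letters. In that case let $p,q$ be their longest common prefix and suffix. Insert (4.12) and integrate by parts once, in $x$ or in $y$. By (4.11),
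$$|\langle B_v,B_{v'}\rangle_{\rm HS}|\le\frac{Cr_*}{\max(r_p,r_q)}\le\frac{Cr_*}{(r_pr_q)^{1/2}}.$$
For given $v,p,q$, Eqs. (4.8) and (4.10) allow at most $C(r_pr_q/r_*)^s$ choices of the middle part of $v'$. Since $s>1/2$, their total contribution is at most $Cr_*^{1-s}=Cr_*/h$. Summing over $v,p,q$ gives
$$\|X_i\|^2_{\rm HS}\le Cm^2r_*h^{-2}=Cm^2h^{1/s-2}.$$
Summing over $m_1,m_2$ and taking $s$ close to $\max(\delta,1/2)$ proves (5.3).

### 5.3 Logarithmic topological orders

Sum (4.13) and its inverted form over $\Omega_m$. For $F$ tame or a pattern, we get
$$T[1]=\sum_{j<N'}h^jZ[c_j]+O(h^{N'-C}),\qquad Z[F]=\sum_{j<N'}h^jT[d_jF]+O(h^{N'-C}).\tag{5.4}$$
The exponent $C$ depends on $K$ but not on $N'$, so the remainders can be made as small a power of $h$ as we wish.

The second identity and (5.3) give $Z[F]=O(h^{-\nu-\varepsilon})$ for every tame $F$, in particular for $F=c_j$. The first identity and (4.4) then yield, for all logarithmic $m$,
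$$E_m:={\rm Tr}(-\mathbf A)^m-\sum_{j<N}h^jZ_{m,j}=O(h^{N-\nu-\varepsilon}).\tag{5.5}$$

We record one more consequence. Put $t_w^0=(-1)^me^{ikL_w}|\Lambda_w|^{-1/2}$. Then
$$\sum_{\Omega_m}|t_w-t_w^0|\le C\sum_{\Omega_m}r_w^{3/2}\le Ce^{-cm}.\tag{5.6}$$
For every $\sigma>0$ there is $K_1$ such that, with $N_1=\lceil K_1\log k\rceil$ and $h$ small,
$$\Big|\sum_{w\in\Omega_m}t_w^0\,P(w)\Big|\le h^\sigma e^{\eta|P|}\qquad(N_1\le m\le3N_1)\tag{5.7}$$
for every pattern supported on a single arc.

To prove this, use (5.4) with $F=P$. The terms with $j\ge\sigma+3$ are small enough by the first bound in (5.2). The other terms involve at most $J$ arcs, where $J$ depends on $\sigma$ but not on $K_1$. The second bound in (5.2), together with (5.6), therefore gives (5.7) once $K_1$ is large.

### 5.4 Arbitrary topological orders

By (4.4) and (4.6), $\|\mathbf A^{m_0}\|\le h$ for some $m_0=O(\log k)$. The lower powers have trace norm at most $h^{-C}$ by (A.2). Hence
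$$|{\rm Tr}\,\mathbf A^m|\le h^{-C}e^{-cm}\qquad\text{for all }m.\tag{5.8}$$

For the orbit sums we cut a long itinerary into blocks and apply (5.7) to each block. By (5.1), applied to the flight length and to $\log\lambda$, the weight has the form of a lattice interaction [18]:
$$t_w^0=\exp\sum_I\Phi(w|_I),\qquad\sum_ve^{2\eta|v|}\big(h|\Phi(v)|+|{\rm Re}\,\Phi(v)|\big)\le C.\tag{5.9}$$
Here $w$ is extended periodically, $I$ runs over intervals modulo translation by $m$, and $|v|$ is the number of letters of $v$.

For an open word $v$, let $t^0(v)$ be the exponential of the sum over the intervals inside $v$. Divide $\mathbb Z/m$ into $q$ disjoint consecutive blocks $v_1,\dots,v_q$. A *junction* is the pair of adjacent sites where two blocks meet. Assign each interval not contained in a block to the first junction it contains. This gives
$$t_w^0=\prod_{i=1}^qt^0(v_i)\,F_i(w).$$

We claim that each $F_i^{\pm1}$ is a sum of patterns supported on arcs containing the $i$th junction, with
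$$\sum_P|\alpha_P|\,e^{\eta|P|}\le h^{-\sigma_0}.\tag{5.10}$$
The exponent $\sigma_0$ does not depend on the block lengths.

Split the exponent of $F_i$ at interval length $N_0=\lceil(2/\eta)\log k\rceil$. The short intervals give a factor that depends on at most $2N_0$ letters. Its modulus is comparable to 1, by the bound on ${\rm Re}\,\Phi$. Listing all values of these letters costs at most $C(n^2e^\eta)^{2N_0}$.

The long intervals give an exponent whose weighted sum of coefficients is at most
$$Ch^{-1}\sup_{i>N_0}ie^{-\eta i}\le1.$$
Expanding its exponential costs a factor $e$. This proves (5.10).

Now consider an open block with between $N_1$ and $2N_1$ sites. Let $P$ prescribe a nonempty initial and a nonempty final segment of it. Close the block with a connecting word $u$ of fixed length, chosen according to the prescribed end letters. Viewing the result as a closed word with two blocks, we have
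$$t^0(v)=\frac{t^0_{vu}}{t^0(u)F_1F_2}.$$
Expand $1/F_1$ and $1/F_2$ by (5.10). Together with $P$ and $u$, every resulting pattern is supported on a single arc. So (5.7) gives
$$\Big|\sum_vt^0(v)P(v)\Big|\le Ch^{\sigma-2\sigma_0}e^{\eta|P|}.\tag{5.11}$$
Choose $\sigma=3\sigma_0+2$, which fixes $K_1$.

For any $m\ge N_1$, use $q\ge m/(2N_1)$ blocks of these sizes. Let $P'$ be a pattern with at most $J$ arcs, and expand all $F_i$ in $\sum_wt_w^0P'(w)$. Every term prescribes both letters at every junction. The sum over $w$ therefore factorizes into sums over the blocks.

Estimate (5.11) applies to all blocks except at most $J$, namely those that contain an arc of $P'$ in their interior. For these the trivial bound $C^{N_1}\le h^{-C}$ suffices. Thus
$$\Big|\sum_wt_w^0P'(w)\Big|\le h^{-C}\big(Ch^{\sigma-3\sigma_0}\big)^qe^{\eta|P'|}\le h^{-C}e^{-cm}e^{\eta|P'|}.$$
Since $c_j$ is tame, this and (5.6) give, for each $j$,
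$$|Z_{m,j}|\le h^{-C}e^{-cm}\qquad(m\ge N_1).\tag{5.12}$$

### 5.5 Complex wave numbers and the end of the proof

Choose $K$ so large that (5.8) and (5.12) give $|E_m|\le h^Ne^{-cm/2}$ for $m\ge K\log k$. Use (5.5) for smaller $m$. With $\gamma_1=\min(c/2,\varepsilon/K)$, we obtain
$$|E_m(k)|\le Ck^{\nu-N+2\varepsilon}e^{-\gamma_1m}$$
for all $m$ and all large real $k$.

For $|{\rm Im}\,k|\le1$ and large ${\rm Re}\,k$, the function $E_m$ is holomorphic. By (A.2) and the trivial estimate of the orbit sums, it is bounded by $|k|^CC^m$.

Apply the two-constants theorem in the unit half-disks centered at ${\rm Re}\,k$. The harmonic measure of the curved boundary is $O(|{\rm Im}\,k|)$. For sufficiently small $|{\rm Im}\,k|$ this gives
$$|E_m|\le C|k|^{\nu-N+3\varepsilon}e^{-\gamma_1m/2}.$$
Summing over $m$ and renaming $\varepsilon$ proves (3.1). ∎

Finally, $|Z_{m,0}|\le C^m$ in the whole upper half-plane. The same argument in half-disks of large fixed radius shows that $\sum_m Z_{m,0}/m$ converges up to any fixed height when ${\rm Re}\,k$ is large. Our $Z_{\rm GV}(k)$ is therefore the analytic continuation of the usual Euler product.

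## 6 Conclusions

For every no-eclipse configuration, the semiclassical limit may be interchanged with the sum over topological lengths on and near the real axis. The untruncated Gutzwiller–Voros zeta function gives the multiscattering determinant, the cluster phase shift and the coherent time delay with a power-law error. This remains true when the moduli of the orbit weights have a divergent sum.

The result is compatible with the observation in [1] that individual high cumulants and curvatures have large relative differences. Equation (3.2) shows that these differences do not affect the determinant at leading order. Creeping contributions to ${\rm Det}\,\mathbf M$ lie beyond all orders of the expansion (3.1).

We have not treated eclipsing geometries, which the fixed-order calculation of [1] allows, or the subleading resonances deep in the lower half-plane. The constants $\gamma$ and $k_0$ are not computed, and we do not claim that $\nu$ is optimal for $\delta>1/2$.

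## Appendix A: Reduction to the reflection kernel

The use of the no-eclipse condition to discard shadow and glancing contributions follows [17]. For disks it can be carried out directly on the Bessel functions.

### A.1 Large angular momenta

Let $|{\rm Im}\,k|\le1$ with ${\rm Re}\,k$ large, and put
$$\mathcal E_r(l)=\sup_{t\ge0}\big(|l|t-|k|r\sinh t\big).$$
The uniform expansions of Debye and Olver [21] give, for integer $l$,
$$|J_l(kr)|\le Ce^{-\mathcal E_r(l)},\qquad\frac{c\,e^{\mathcal E_r(l)}}{(|k|+|l|)^{1/2}}\le|H_l(kr)|\le Ce^{\mathcal E_r(l)},\qquad\Big|\frac{J_l(kr)}{H_l(kr)}\Big|\le C.$$
Since $b_j+b_{j'}<R_e$, we have $\mathcal E_{R_e}(l-l')\le\mathcal E_{b_j}(l)+\mathcal E_{b_{j'}}(l')$. Moreover,
$$\mathcal E_a(l)-\mathcal E_b(l)=\int_a^b\sqrt{(l^2-|k|^2r^2)_+}\ \frac{dr}r$$
is nonnegative for $a<b$, and it is at least $c|l|$ for $|l|\ge b|k|$.

Let $\mathbf A_0$ be the restriction of $\mathbf A$ to $|l|\le b_j|k|$ and $|l'|\le b_{j'}|k|$. Summing the moduli of the omitted entries gives $\|\mathbf A-\mathbf A_0\|_1\le Ce^{-c|k|}$.

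For real $k$, and $x$ in a compact subset of $(-r,r)$, Debye's expansion reads
$$H_{kx}(kr)\sim\Big(\frac{2h}{\pi\sqrt{r^2-x^2}}\Big)^{1/2}e^{iS_r(x)/h-i\pi/4}\,\big(1+hu_1(x)+\cdots\big).\tag{A.1}$$
It may be differentiated in $x$. A bounded imaginary part of $k$ changes only the smooth amplitude.

Cut off $U_e(q)$ smoothly inside $|q|<R_e|k|$, leaving the relevant range unchanged. By (A.1) and stationary phase, its Fourier transform is $O((1+|\xi|)^{-2})$. The truncated kernel $U_e(l-l')$ is therefore uniformly bounded as an operator, whether each index is summed or integrated. A smooth factor $\chi(l/|k|,l'/|k|)$ preserves this, as one sees by Fourier expansion.

Put $\tau_j(l)=-J_l(ka_j)/H_l(ka_j)$. Then $(-\mathbf A_0)^m$ is the chain $U\tau U\cdots\tau U$ between two polynomially bounded diagonal factors. Its rank is $O(|k|)$. Expanding $\mathbf A^m$ in powers of $\mathbf A-\mathbf A_0$ now gives, for all $m\ge1$,
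$$\|\mathbf A^m\|_1\le|k|^CC^m,\qquad\|\mathbf A^m-\mathbf A_0^m\|_1\le C^me^{-c|k|}.\tag{A.2}$$

### A.2 The convolution of two kernels

Let $k$ be real, $e=(j,j')$, $f=(j',j'')$ and $a=a_{j'}$. Write $\tau_{j'}=-\frac12+\tau^{\rm r}$, where
$$\tau^{\rm r}(l)=-\frac{H_l^{(2)}(ka)}{2H_l^{(1)}(ka)}.$$
Uniformly for $|x|\le b_j$, $|z|\le b_{j''}$ and $g$ bounded in $C^\infty$, we claim that
$$\begin{aligned}&\sum_{|l|\le kb_{j'}}U_e(kx-l)\,\tau_{j'}(l)\,U_f(l-kz)\,g(hl)\\&\quad=k\int U_e(kx-ky)\,\tau^{\rm r}(ky)\,U_f(ky-kz)\,e^{2\pi in_{ef}ky}\,\tilde\chi_{ef}(x,y)\,g(y)\,dy+O(h^\infty).\end{aligned}\tag{A.3}$$

By (A.1), the product $U_eU_f$ has local frequency $\vartheta_f-\vartheta_e$ in $l$. By (4.1), this stays at distance at least $\theta_0$ from $2\pi\mathbb Z$. We use a smooth partition of unity in $y=hl$ with three zones.

*The outer zone, $|y|>a+\kappa/4$.* Here $\tau_{j'}$ is exponentially small.

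*The glancing zone, $a-2\kappa<|y|<a+\kappa/2$.* Since $\tau_{j'}$ is even on the integers, we may take $l>0$. Consider complex orders $\mu$ with $|{\rm Re}\,\mu-ka|\le3\kappa k$ and $|{\rm Im}\,\mu|\le\log^2k$. Olver's expansions hold for these orders [21]. Their Airy variable $t$ satisfies
$$|t|\le C\kappa k^{2/3},\qquad|{\rm Im}\,t|\le Ck^{-1/3}|{\rm Im}\,\mu|.$$
It therefore stays away from the zeros of the denominator ${\rm Ai}(e^{2\pi i/3}t)$. The Airy asymptotics give
$$|\tau_{j'}(\mu)|\le Ce^{C|t|^{1/2}|{\rm Im}\,t|}\le Ce^{C\sqrt\kappa\,|{\rm Im}\,\mu|}.$$

Let $\psi$ be the cutoff for this zone. Apply Poisson summation to $\sum_l\psi(hl)\tau_{j'}(l)e^{il\xi}$. Shift each integral by $\pm i\log^2k$, using an almost analytic extension of $\psi$. For small $\kappa$, the result is $O(h^\infty)$ when ${\rm dist}(\xi,2\pi\mathbb Z)\ge\theta_0/4$.

On the other hand, the Fourier series of the smoothly localized factor $U_eU_fg$ is $O(h^\infty)$ when ${\rm dist}(\xi,2\pi\mathbb Z)\le\theta_0/2$, by non-stationary phase. Parseval's identity shows that the zone contributes $O(h^\infty)$.

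*The inner zone, $|y|<a-\kappa$.* Apply Poisson summation and (A.1). By (4.1), the term $-\frac12$ has no saddle. The term $\tau^{\rm r}$ has a saddle only for the Poisson index $n_{ef}$, at the zero of (4.2). There $(x,y)\in\Gamma_{ef}$, so inserting $\tilde\chi_{ef}$ changes the result by $O(h^\infty)$. This proves (A.3).

Apply (A.3) successively at the sites of a chain. At the last site of a closed chain, $g$ accommodates the cutoff inserted first. All other factors are uniformly bounded operators, so the total error is $C^mO(h^\infty)$.

Finally, divide the phase $e^{-2iS_a/h}$ of each $\tau^{\rm r}$ equally between its two neighboring links. By (A.1), this produces the kernels (4.3). A closed chain becomes ${\rm Tr}\,B_w$. The sum of the open chains becomes $X\mathbf B^{m-2}Y$, where $X$ and $Y$ are polynomially bounded and independent of $m$. This proves (4.4).

## Appendix B: Decay of the powers of B

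Estimate (4.6) is a version, for our operator, of Vacossin's spectral gap theorem [14]. We derive it from the same input, the fractal uncertainty principle of Bourgain and Dyatlov [22], in the form given in [23].

A set is *porous* on a range of scales if every interval with length in that range contains a subinterval of fixed relative length that misses the set. The principle states that if $X,Y\subset\mathbb R$ are porous on the scales from $h^\alpha$ to 1, with $1/2<\alpha\le1$, then
$$\|1_X\mathcal F_h1_Y\|\le Ch^\beta .$$
Here $\mathcal F_h$ is the unitary semiclassical Fourier transform, and $C,\beta>0$ depend only on $\alpha$ and the porosity constant.

Choose $m=O(\log k)$ such that $r_w\le h$ for all words with $m$ steps. For unit vectors $f,g$, put $v=\mathbf B^mf$ and $u=\mathbf B^{*m}g$. We estimate $\langle v,u\rangle$ one letter at a time.

By (4.12), up to an arbitrarily small power of $h$, both vectors are superpositions of total mass at most $h^{-C}$ of waves $e^{i\Psi(y)/h}b(y)$ with uniformly smooth amplitudes. For $v$ the phases are $\Psi=-W_w(\cdot,z)$, so $\Psi''\le-c$. For $u$ they are $\Psi=W_w(x,\cdot)$, so $\Psi''\ge c$.

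*Porosity.* Fix $y_0$, and let $X_v$ be the set of values $\Psi'(y_0)$ for the supported rays of $v$. Let $h\le r<R\le1$. By (4.11), the words contributing to an interval of length $R$ share a prefix $p$ with $r_p\le CR$.

Classify these words by their shortest prefix $p'$ extending $p$ with $r_{p'}\le r$. By (4.8) and (4.10), there are at most $C(R/r)^s$ classes, where $\delta<s<1$. Each class gives a set of diameter $O(r)$. Taking $R/r$ large and fixed shows that $X_v$ is porous on the scales from $Ch$ to 1, uniformly in $y_0$. The same argument with suffixes applies to $X_u$.

*Localization.* Put $\ell=h^{2/5}$ and $D=-i\partial_y$. Choose a real $\psi\in C_c^\infty$ with $\sum_{a\in\mathbb Z}\psi(\cdot-a)^2=1$. The operators
$$\Theta_{aa'}=\psi(y/\ell-a)\,\psi(hD/\ell-a')$$
satisfy $\sum\Theta_{aa'}^*\Theta_{aa'}=1$. Fix a box $(a,a')$ and set $y_0=a\ell$.

Since $h/\ell^2=h^{1/5}$, the usual expansion of a Fourier multiplier applied to a wave is valid. It shows that $\Theta_{aa'}(e^{i\Psi/h}b)$ is negligible unless the ray is supported at $y_0$ and $|\Psi'(y_0)-a'\ell|\le C\ell$. Otherwise it is $e^{i\Psi/h}$ times an amplitude supported in $|y-y_0|\le C\ell$, whose $i$th derivatives are $O(\ell^{-i})$.

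By (4.11), the values $\Psi''(y_0)$ of all surviving waves of $v$ lie within $O(\ell)$ of one number $\sigma_v\le-c$. Those of $u$ lie within $O(\ell)$ of some $\sigma_u\ge c$. Since $\ell^3\ll h$, these deviations and the cubic remainders of the phases can be absorbed in the amplitudes.

It follows that the semiclassical Fourier transform of
$$e^{-i\sigma_v(y-y_0)^2/2h}\,\Theta_{aa'}v$$
is negligible outside the $h^{4/7}$-neighborhood of $X_v$, because $h/\ell=h^{3/5}\ll h^{4/7}$. The same holds for $u$. These neighborhoods are porous on the scales from $h^{5/9}$ to 1.

*Conclusion.* In the frequency representation, multiplication by $e^{i(\sigma_u-\sigma_v)(y-y_0)^2/2h}$ is a Fourier transform with parameter $(\sigma_u-\sigma_v)h\asymp h$, up to unimodular factors. The uncertainty principle gives
$$|\langle\Theta_{aa'}v,\Theta_{aa'}u\rangle|\le Ch^\beta\,\|\Theta_{aa'}v\|\,\|\Theta_{aa'}u\|+O(h^\infty).$$
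Only polynomially many boxes meet the bounded region of phase space occupied by the waves, and the others contribute $O(h^\infty)$ in total. Summing with the Cauchy–Schwarz inequality and (4.5), we obtain $\|\mathbf B^{2m}\|\le Ch^\beta$. Iteration, again with (4.5), proves (4.6).
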